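\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Qp}{{\Q_p}}
\newcommand{\Zp}{{\Z_p}}
\newcommand{\Cp}{{\C_p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\Ram}{\mathrm{Ram}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\frP}{\mathfrak P}
\newcommand{\frQ}{\mathfrak Q}
\newcommand{\Cmu}{C_p^{\mu}}

\newtheorem{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
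\newtheorem{coroll}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarkintro}{Remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}

\title{The non-abelian equivariant Tamagawa number conjecture\\ and unramified extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equivariant Tamagawa number conjecture for Artin $L$-functions at $s=0$, taken up to roots of unity. We prove that it holds for all Galois extensions of number fields if and only if it holds for everywhere unramified nilpotent extensions and for minus parts of CM-extensions. For extensions whose decomposition groups have abelian Sylow subgroups the unramified case alone suffices. The base field and the ramification are arbitrary, and the prime $2$ is included. The main step is an induction theorem for integral class functions on the absolute Galois group of $\Q$. We also show that functoriality alone cannot remove the roots of unity.
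\end{abstract}

\section{Introduction}

Let $N/K$ be a Galois extension of number fields with group $G$. To the pair $(h^0(\mathrm{Spec}\,N),\Z[G])$ Burns and Flach \cite{BF} attach an element
\[T\Omega(N/K)\in K_0(\Z[G],\R[G]).\]
It compares the leading terms at $s=0$ of the Artin $L$-functions of $N/K$ with the refined Euler characteristic of a Tate sequence. The equivariant Tamagawa number conjecture (ETNC) asserts that $T\Omega(N/K)=0$. It contains Stark's conjecture, the strong Stark conjecture and Chinburg's third conjecture, see \cite{Bu}. Beyond the strong Stark conjecture it predicts congruences, modulo powers of the primes dividing $|G|$, between the leading terms of different characters.

The conjecture is known if $N/\Q$ is abelian, by Burns and Greither \cite{BG} and Flach \cite{Fl}. Its minus part for abelian CM-extensions was proved away from $2$ by Bullach, Burns, Daoud and Seo \cite{BBDS}, and over $\Z$ by Dasgupta, Kakde and Silliman \cite{DKS}. For non-abelian results we refer to \cite{JN} and \cite{Ni}.

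The compatibility of the ETNC with the functional equation is the subject of the $\varepsilon$-constant conjectures of Bley and Burns \cite{BlBu} and Breuning \cite{Br}. There the role of ramification is well understood. The obstruction is a sum of local terms, and these vanish in the tame case. Wild ramification is the whole difficulty. It is already serious for the weakly ramified extensions treated by Bley and Cobbe in \cite{BC}, the paper from which the present work started.

We ask how much ramification matters for the ETNC itself, where no decomposition into local terms is available. One can remove all ramification by a base change. But the degree of such a base change is divisible by the ramification indices, and so the congruences are lost on the way back down. We show that they can nevertheless be recovered.

We fix a prime $p$ and a finite set $S$ of primes. We write $\Cmu(N/K)$ for the $p$-part of the ETNC up to roots of unity, which is formulated in Conjecture \ref{conj}. We call a Galois extension of number fields $L/F$ \emph{admissible} if
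\begin{itemize}
\item $F$ is totally imaginary and $i=\sqrt{-1}\in L$,
\item $L/F$ is unramified everywhere and all places above $S$ split completely,
\item $\Gal(L/F)$ is the direct product of a cyclic group and a $p$-group.
\end{itemize}
Our main result is the following.

\begin{thmintro}\label{main}
Assume that $\Cmu(L/F)$ holds for all admissible extensions $L/F$.
\begin{enumerate}
\item[(a)] $\Cmu(N/K)$ holds for every Galois extension of number fields whose decomposition groups have abelian Sylow $p$-subgroups.
\item[(b)] $\Cmu(N/K)$ holds for every Galois extension of number fields if and only if its minus part holds for $M(i)/\Q$ for all totally real Galois extensions $M/\Q$.
\end{enumerate}
\end{thmintro}

Part (a) includes all abelian extensions of all number fields, however wildly ramified. The following consequence measures the distance between $\Cmu$ and the ETNC.

\begin{corintro}
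Keep the assumption of Theorem \ref{main}. Let $N/K$ be as in (a) and suppose that Stark's conjecture holds for $N/K$. Then the component of $T\Omega(N/K)$ in $K_0(\Zp[G],\Qp[G])$ has finite order. The $p$-part of this order divides the number of $p$-power roots of unity in the field generated over $\Q_p^{\mathrm{nr}}$ by the character values of $G$.
\end{corintro}

For example, the assumption for $p=2$ gives $2\,T\Omega(N/K)=0$ for every multiquadratic extension, although the exponent of the torsion subgroup of $K_0(\Z_2[G],\Q_2[G])$ is unbounded for such groups.

\begin{remarkintro}
Theorem \ref{main} is a reduction. Its assumption is open, and we do not prove a new case of the ETNC. The theorem also falls short of an exact reduction because of the roots of unity. In the appendix we show that these cannot be removed by an argument which uses only functoriality and the unramified and CM cases.
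\end{remarkintro}

The proof replaces characters by integral class functions, with the help of the group logarithm of Oliver and Taylor. The gain is that the characteristic function of a conjugacy class is induced from a centralizer with multiplicity one. We construct finite quotients of $G_\Q$ in which the relevant centralizers meet every inertia group trivially. This leads to the following analogue of Brauer's induction theorem.

\begin{thmintro}\label{main2}
Every locally constant class function $G_\Q\to\Zp$ is the sum of a function on $\Gal(\Q(i)/\Q)$, a class function on $\Gal(M/\Q)$ for a totally real field $M$, and finitely many functions $\Ind_{G_F}^{G_\Q}\varphi$, where $\varphi\colon\Gal(L/F)\to\Zp$ is a class function and $L/F$ is admissible.
\end{thmintro}

\begin{remarkintro}
The use of the group logarithm to organize non-abelian congruences follows Ritter and Weiss \cite{RW} and Kakde \cite{Ka}. The device of testing a local contribution in a convenient global extension goes back to Deligne's construction of local constants, and is also used in \cite{Br}. Our use of completely split auxiliary primes is in the manner of Scholz and Reichardt. We do not know of a published reduction of the ETNC to unramified extensions.
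\end{remarkintro}

Section \ref{ktheory} contains the algebraic preliminaries. In Section \ref{statement} we formulate $\Cmu(N/K)$ and describe the rest of the paper.

\medskip
{\bf Notations:} Number fields lie in a fixed algebraic closure of $\Q$, and $G_k$ is the absolute Galois group of a field $k$. We write $\Ram(M)$ for the set of primes which ramify in $M/\Q$. If $M/\Q$ is Galois, $M_v$ is its completion at a place above $v$. The decomposition and inertia groups of a place $\frP$ are $D_\frP$ and $I_\frP$. We write $c\in G_\Q$ for a complex conjugation and $\eta$ for the quadratic character of $\Q(i)/\Q$ and its restrictions. The centralizer of $g$ is $Z(g)$, and $1_g$ is the characteristic function of $\{g\}$. Functions on a quotient group are identified with their inflations.

We let $W\subseteq\Cp$ be the ring of integers of the completion of $\Q_p^{\mathrm{nr}}$. We fix a continuous automorphism $\sigma$ of $\Cp$ which induces the Frobenius on $W$. Finally, $\mu\subseteq\C_p^\times$ is the group of all roots of unity, and $\log$ is the Iwasawa logarithm.

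\section{$K$-theory, determinants and group logarithms}\label{ktheory}

\subsection{The Hom-description}

Let $G$ be a finite group and $R(G)$ its ring of virtual $\Cp$-characters. A unit $u$ of $\Cp[G]$ defines a homomorphism $\Det(u)\colon R(G)\to\C_p^\times$, which sends a representation $\rho$ to $\det\rho(u)$. The localization sequence gives
\[K_0(\Zp[G],\Cp[G])\cong\Hom(R(G),\C_p^\times)/\Det(\Zp[G]^\times).\]
Let $\bar H$ be a quotient of a subgroup $H$ of $G$. Restriction to $H$, followed by passage to $\bar H$, is induced by $x\mapsto x_{\bar H}:=x\circ\Ind_H^G\circ\Inf$. We put
\[\calD(G):=\Det(W[G]^\times)\cdot\Hom(R(G),\mu).\]
Clearly $x\in\calD(G)$ implies $x_{\bar G}\in\calD(\bar G)$ for every quotient $\bar G$. If $\epsilon$ is a quadratic character of $G$, then $g\mapsto\epsilon(g)g$ is an automorphism of $W[G]$. Hence $x$ lies in $\calD(G)$ if and only if $\chi\mapsto x(\chi\epsilon)$ does.

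\subsection{A logarithmic criterion}

Let $A:=\Zp[X]$ be a polynomial ring. For a profinite group $\Gamma$ let $\calC(\Gamma)$ be the $A$-module of locally constant class functions $\Gamma\to A$. We set $(\Psi\varphi)(g):=\varphi(g^p)$.

Let $x\in\Hom(R(G),\C_p^\times)$. The maps $\chi\mapsto v_p(x(\chi))\in\Q$ and $\chi\mapsto\log x(\chi)$ extend to $\Cp$-linear forms $v_x$ and $L_x$ on the $\Cp$-valued class functions on $G$. For a $\Zp$-valued class function $\varphi$ we define
\[y_x(\varphi):=L_x(\varphi)-p^{-1}\sigma\big(L_x(\Psi\varphi)\big)\]
and
\[\omega_x(\varphi):=\big(v_x(\varphi),L_x(\varphi),y_x(\varphi)\big)\in\Cp\oplus\Cp/W[1/p]\oplus\Cp/W.\]
We let $X$ act as $0$ on the first two summands and as $\sigma$ on the third, and we extend $\omega_x$ to an $A$-linear map on $\calC(G)$.

\begin{prop}\label{criterion}
One has $x\in\calD(G)$ if and only if $\omega_x=0$.
\end{prop}

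\begin{proof}
We identify a linear form on class functions with a formal combination $\sum a_g[g]$ of conjugacy classes, and put $\Phi(\sum a_g[g])=\sum\sigma(a_g)[g^p]$. Then $y_x=(1-p^{-1}\Phi)L_x$. For $x=\Det(u)$ this is the group logarithm $\Gamma(u)$.

By \cite[Th.~6.2]{Ol}, if $u$ is a unit of $\mathcal O[G]$, where $\mathcal O$ is the ring of integers of a finite unramified extension of $\Qp$, then $L_{\Det(u)}$ has coefficients in $\mathcal O[1/p]$ and $\Gamma(u)$ has coefficients in $\mathcal O$. Such units are dense in $W[G]^\times$. By continuity $\omega_x=0$ for all $x\in\Det(W[G]^\times)$, and hence for all $x\in\calD(G)$.

We next show that every $\sum a_g[g]$ with $a_g\in W$ is of the form $\Gamma(u)$ with $u\in W[G]^\times$. Since $\Gamma$ is a homomorphism and is compatible with the inclusion of subgroups, we may assume that $G=C\times P$ is cyclic, with $P$ its Sylow $p$-subgroup. Put $B:=W[C]$. On $B[[T]]$ consider the lift of Frobenius $\Phi$ which is $\sigma$ on $W$ and raises $1+T$ and the elements of $C$ to the $p$-th power. Sending $1+T$ to a generator of $P$ gives a $\Phi$-equivariant surjection $B[[T]]\to W[G]$. So it suffices to prove that
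\[\Gamma\colon B[[T]]^\times\longrightarrow B[[T]],\qquad u\mapsto p^{-1}\log(u^p/\Phi(u)),\]
is onto. The ring $B/p$ is a product of algebraically closed fields. Therefore $\log(1+pB)=pB$, also for $p=2$. As $p-\Phi$ is bijective on $B$, we get $\Gamma(1+pB)=B$. For $k\ge1$ and $b\in B$ we have
\[\Gamma(1+bT^k)\equiv(b-p^{k-1}\Phi(b))T^k\pmod{T^{k+1}}.\]
The map $1-p^{k-1}\Phi$ is onto on $B/p$, hence on $B$. Successive approximation proves the claim.

Now suppose that $\omega_x=0$. Choose $u\in W[G]^\times$ with $\Gamma(u)=y_x$, and put $z:=x\,\Det(u)^{-1}$. Then $pL_z=\Phi(L_z)$. Iterating, we see that $L_z$ is supported on the $p$-regular classes. There $\Phi$ preserves the maximum of the absolute values of the coefficients, so $L_z=0$. Also $v_z=0$. Thus $z$ takes values in $\mu$.
\end{proof}

\subsection{Modified induction}

The operator $\Psi$ does not commute with induction. We therefore use a modified induction, which is dual to the modified restriction of \cite[Th.~6.8]{Ol}.

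Let $H$ be an open subgroup of a profinite group $\Gamma$, and let $\varphi\in\calC(H)$ and $g\in\Gamma$. If the orbit of $aH\in\Gamma/H$ under $g$ has length $m$, then the $H$-conjugacy class of $a^{-1}g^ma$ depends only on the orbit. We set
\[(J_k\varphi)(g):=\sum\varphi(a^{-1}g^{p^k}a),\qquad J_H^\Gamma\varphi:=\sum_{k\ge0}X^kJ_k\varphi,\]
where the first sum runs over the orbits of length $p^k$. Note that $J_0=\Ind_H^\Gamma$.

Orbit lengths multiply in towers, so $J$ is transitive. As $J$ is defined in terms of the $\Gamma$-set $\Gamma/H$, it commutes with inflation and satisfies Mackey's formula. We write $J_K^k$ for $J_{G_K}^{G_k}$. For a number field $K$ and a place $v$ of $\Q$, Mackey's formula reads
\begin{equation}\label{mackey}
(J_K^\Q\varphi)|_{G_{\Q_v}}=\sum_{w\mid v}J_{K_w}^{\Q_v}(\varphi|_{G_{K_w}}).
\end{equation}

\begin{lemma}\label{compat}
Let $\bar H$ be a quotient of a subgroup $H$ of the finite group $G$. Then $\omega_{x_{\bar H}}(\varphi)=\omega_x(J_H^G\varphi)$ for all $\varphi\in\calC(\bar H)$.
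\end{lemma}

\begin{proof}
We may assume that $\varphi$ is $\Zp$-valued. For the first two components the assertion is clear, since $X$ acts as $0$. A $g$-orbit of length $m$ is a single $g^p$-orbit if $p\nmid m$, and otherwise splits into $p$ orbits of length $m/p$. Hence
\[\Psi J_0\varphi=J_0\Psi\varphi+pJ_1\varphi,\qquad\Psi J_k\varphi=pJ_{k+1}\varphi\quad(k\ge1).\]
It follows that $\sum_k\sigma^k(y_x(J_k\varphi))$ telescopes to
\[L_x(J_0\varphi)-p^{-1}\sigma\big(L_x(J_0\Psi\varphi)\big)=y_{x_{\bar H}}(\varphi).\qedhere\]
\end{proof}

For $g\in G$ we let $H_g$ be the group generated by $g$ and a Sylow $p$-subgroup of $Z(g)$. It is the direct product of a cyclic group and a $p$-group, and $g$ is central in it.

\begin{lemma}\label{triangular}
Let $U\subseteq G$ be a union of conjugacy classes such that $h^p\in U$ implies $h\in U$. Then every element of $\calC(G)$ which is supported on $U$ is an $A$-linear combination of the functions $J_{H_g}^G1_g$ with $g\in U$.
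\end{lemma}

\begin{proof}
The function $J_01_g$ is $[Z(g):H_g]$ times the characteristic function of the class of $g$, and this index is prime to $p$. Suppose that $(J_k1_g)(h)\ne0$ for some $k\ge1$. Then $h^{p^k}$ is conjugate to $g$ and $p$ divides the order of $h$. So $h$ lies in $U$ and has larger order than $g$. We conclude by descending induction on the order of $g$.
\end{proof}

\section{The conjecture up to roots of unity}\label{statement}

\subsection{The conjecture $\Cmu(N/K)$}

An isomorphism $j\colon\C\cong\Cp$ induces a map $j_*\colon K_0(\Z[G],\R[G])\to K_0(\Zp[G],\Cp[G])$. The ETNC implies that $j_*T\Omega(N/K)=0$ for all $j$. We weaken this by allowing unramified coefficients and roots of unity.

\begin{conjecture}[$\Cmu(N/K)$]\label{conj}
For every $j$ the element $j_*T\Omega(N/K)$ is represented by an element of $\calD(G)$.
\end{conjecture}

Unramified coefficients are also allowed in the local conjecture of \cite{BC}. They do no harm for rational classes, because of Taylor's fixed point theorem in the form proved in \cite{IV}: a $G_\Qp$-equivariant element of $\Det(W[G]^\times)$ lies in $\Det(\Zp[G]^\times)$.

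Let $M/F$ be a Galois extension of totally real fields with group $H$, and let $x$ represent $j_*T\Omega(M(i)/F)$. The minus quotient $\Zp[H\times\langle c\rangle]/(1+c)$ is $\Zp[H]$. By the \emph{minus part} of $\Cmu(M(i)/F)$ we mean the assertion that, for every $j$, the homomorphism $\chi\mapsto x(\chi\eta)$ on $R(H)$ lies in $\calD(H)$. It is implied by $\Cmu(M(i)/F)$.

\subsection{Known results}

We use the following facts about $T\Omega$.
\begin{enumerate}
\item[(K1)] The elements $T\Omega(N/K)$ are compatible with restriction to subgroups and with passage to quotients \cite[Prop.~4.1]{BF}.
\item[(K2)] $T\Omega(K/K)=0$ for every $K$. This is the analytic class number formula.
\item[(K3)] If $N$ is an abelian CM-extension of a totally real field $F$, then the image of $T\Omega(N/F)$ in the relative $K$-group of the order $\Z[G]/(1+c)$ is zero \cite[Th.~1 and \S1.1]{DKS}. In particular, the minus part of $\Cmu(M(i)/F)$ holds whenever $M/F$ is abelian.
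\item[(K4)] Stark's conjecture holds for all characters of $G$ if and only if $T\Omega(N/K)$ lies in $K_0(\Z[G],\Q[G])$ \cite[Th.~2.2.4]{Bu}.
\end{enumerate}

\subsection{Organization of the paper}

In Section \ref{fields} we construct number fields with prescribed completions in which different decomposition groups are kept apart. In Section \ref{induction} we use them to prove Theorem \ref{main2} for the modified induction, together with a variant in which only abelian totally real extensions occur. Theorem \ref{main} and its corollary are deduced in Section \ref{proof}.

\section{Extensions with prescribed decomposition groups}\label{fields}

\subsection{Some preliminary results}

We write $\langle\cdot,\cdot\rangle_u$ for the local duality pairing between $H^1(F_u,\Z/n)$ and $H^1(F_u,\mu_n)$.

\begin{lemma}\label{approx}
Let $F$ be a number field and $\Omega/\Q$ a finite Galois extension containing $F(\mu_n)$. Let $T$ be a finite set of places of $\Q$ containing $\infty$ and the primes dividing $n$. Let $\Sigma$ be a set of places of $F$ above $T$, and let $\lambda_u\in H^1(F_u,\Z/n)$ for $u\in\Sigma$. Assume that
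\[\sum_{u\in\Sigma}\langle\lambda_u,a\rangle_u=0\]
for every $a\in H^1(\Gal(\Omega/F),\mu_n)$ which is trivial at all places above $T$ outside $\Sigma$.

Then there is a character $\lambda\colon G_F\to\Z/n$ with local components $\lambda_u$ for $u\in\Sigma$ and with the following property. Its ramified places not above $T$ lie above pairwise distinct primes, and these primes split completely in $\Omega$.
\end{lemma}

\begin{proof}
The group of classes $a\in H^1(F,\mu_n)$ unramified outside $T$ is finite. Consider such an $a$ whose restriction to $G_\Omega$ is a non-zero homomorphism. By Chebotarev's theorem it is non-zero on the Frobenius of infinitely many primes of $\Omega$ of degree one. For each such $a$ we choose one of these primes. We can arrange that the rational primes below them are distinct, lie outside $T$ and are unramified in $\Omega$. They then split completely in $\Omega$. Let $Q$ be the set of places of $F$ below the chosen primes.

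By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the family $(\lambda_u)$ comes from a character unramified outside $T$ and $Q$ as soon as it is orthogonal to all $a\in H^1(F,\mu_n)$ which are unramified outside $T$, trivial at $Q$, and trivial at the places above $T$ outside $\Sigma$. By the choice of $Q$ such a class vanishes on $G_\Omega$, and our assumption applies.
\end{proof}

The obstruction disappears after a base change.

\begin{coroll}\label{basechange}
Let $F\subseteq\Omega$ with $\Omega/\Q$ finite and Galois. Let $T$ be a finite set of places of $\Q$, let $\ell$ be a prime, and let $\lambda_u\in H^1(F_u,\Z/\ell)$ be given for all $u$ above $T$. Then there are a cyclic extension $E/\Q$ of degree $\ell$ in which $T$ splits completely, and a character $\lambda\colon G_{FE}\to\Z/\ell$, such that:
\begin{enumerate}
\item[(a)] the component of $\lambda$ at each place above $u$ is $\lambda_u$;
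\item[(b)] if $F'/FE$ is the extension cut out by $\lambda$, and $F'/F$ ramifies above a prime $q\notin T$, then $q\ne\ell$, the prime $q$ splits completely in $\Omega(\mu_\ell)$, and its ramification indices in $F'$ divide $\ell$.
\end{enumerate}
\end{coroll}

\begin{proof}
We enlarge $\Omega$ so that it contains $\mu_\ell$. We enlarge $T$ so that it contains $\infty$, $\ell$ and $\Ram(\Omega)$, and put $\lambda_u=0$ at the new places. Each prime outside $T$ which splits completely in $\Omega$ is the conductor of a Dirichlet character of order $\ell$. Since $\bigoplus_{v\in T}H^1(\Q_v,\Z/\ell)$ is finite, some non-trivial combination of these characters is trivial at $T$. It defines $E$, and $E\cap\Omega=\Q$ because $E$ ramifies at a prime which splits in $\Omega$.

We apply Lemma \ref{approx} to $FE\subseteq\Omega E$, with $\Sigma$ the set of all places above $T$. As $\Gal(\Omega E/FE)=\Gal(\Omega/F)$, every class $a$ in question comes from $F$. So the sum in the lemma is $\ell\sum_u\langle\lambda_u,a\rangle_u=0$. Outside $T$ the character $\lambda$ ramifies only above primes which split completely in $\Omega E$. This gives (b).
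\end{proof}

\begin{lemma}\label{models}
Let $\Omega/\Q$ be a finite Galois extension and $T$ a finite set of primes. For $v\in T$ let $k_v/\Q_v$ be a finite Galois extension. Then there is a totally real Galois extension $M/\Q$ with $M_v=k_v$ for all $v\in T$, such that the primes in $\Ram(M)\setminus T$ split completely in $\Omega$.
\end{lemma}

\begin{proof}
Consider the fields $M$ which have the required properties with $M_v\subseteq k_v$ in place of equality. The field $\Q$ is one of them. Suppose that $M_v\ne k_v$ for some $v$. As $\Gal(k_v/M_v)$ is solvable, it has a character of prime order. We apply Corollary \ref{basechange} to $M\subseteq\Omega M$ and $T\cup\{\infty\}$, with this character at one place above $v$ and trivial components elsewhere. The Galois closure of $F'$ is again a field of the kind considered, and its completion at $v$ is larger. The process stops after finitely many steps.
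\end{proof}

\subsection{Separating decomposition groups}

In $G_\Q$ distinct decomposition groups intersect trivially, by a theorem of F.~K.~Schmidt and Neukirch \cite[(12.1.3)]{NSW}. We need a version of this at finite level. It must also cover the ramification which the construction itself introduces.

\begin{prop}\label{separation}
Let $M\subseteq\Omega$ be finite Galois extensions of $\Q$, and let $T$ be a finite set of places containing $\infty$ and $\Ram(M)$. There is a finite Galois extension $M'/\Q$ containing $M$ such that:
\begin{enumerate}
\item[(i)] the places above $T$ split completely in $M'/M$;
\item[(ii)] the primes in $\Ram(M')\setminus T$ split completely in $\Omega$;
\item[(iii)] if $\frP,\frP'$ are places of $M'$ above $T$ and $D_\frP\cap D_{\frP'}\ne1$, then $\frP$ and $\frP'$ agree on $M$;
\item[(iv)] if $\frQ,\frQ'$ are places of $M'$ above the same prime $q\notin T$ and $I_\frQ\cap I_{\frQ'}\ne1$, then $\frQ$ and $\frQ'$ agree on $M$.
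\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\Omega$ contains $\mu_\ell$ for all $\ell$ dividing $[M:\Q]$. We construct finitely many fields one after the other. Call a prime outside $T$ \emph{used} if it ramifies in a field constructed so far. At each step we prescribe trivial local components above all used primes, unless we say otherwise.

\emph{Step 1.} Consider the pairs $(\tau,w)$, where $\tau\in\Gal(M/\Q)$ has prime order $\ell$ and $w$ is a place of $M$ above $T$ fixed by $\tau$. Put $F:=M^{\langle\tau\rangle}$ and let $u$ be the place of $F$ below $w$. Then $w$ is the only place above $u$. Let $\lambda_u$ be a character which cuts out $M_w/F_u$, and take trivial components at all other places above $T$. Corollary \ref{basechange} provides $E$, $\lambda$ and $F'$. All places above $T$ split completely in $F'M/M$. We do this for every pair. Each used prime $q$ then ramifies in exactly one of the fields $F'$, and we write $\ell_q$ for the corresponding $\ell$. Note that $q\equiv1\pmod{\ell_q}$.

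\emph{Step 2.} For each prime $q$ used in Step 1 we choose a character $\nu_q\colon G_M\to\Z/\ell_q$ by Lemma \ref{approx}. We prescribe a ramified component at one place above $q$. We prescribe trivial components at the other places above $q$, and above $T$, $\ell_q$ and all other used primes. The hypothesis of the lemma holds: since $q$ splits completely in $\Omega$, every class in $H^1(\Gal(\Omega/M),\mu_{\ell_q})$ is trivial above $q$.

Let $M'$ be the Galois closure of the compositum of $M$ and all the fields constructed. Then (i) and (ii) hold.

Let $q\in\Ram(M')\setminus T$. It is tamely ramified, and its ramification indices in our fields all divide one and the same prime. So its inertia groups in $\Gal(M'/\Q)$ have prime order. By Step 2 and the last assertion of Lemma \ref{approx}, some character of $\Gal(M'/M)$ is ramified at exactly one place of $M$ above $q$. If $\frQ$ and $\frQ'$ differ on $M$, a conjugate of this character is non-trivial on $I_\frQ$ and trivial on $I_{\frQ'}$. This proves (iv).

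For (iii) let $\tau'\in D_\frP\cap D_{\frP'}$ have prime order. By (i) its restriction $\tau$ to $M$ has the same order. Let $w$ be the place of $M$ below $\frP$, and take $F,u,E,\lambda$ from Step 1 for the pair $(\tau,w)$. Since $T$ splits in $E$, the element $\tau'$ fixes $FE$. From $\tau'\in D_\frP$ we get $\lambda(\tau')=\lambda_u(\tau)\ne0$. So the component of $\lambda$ at the place below $\frP'$ is non-trivial. Hence $\frP'$ lies above $u$, and therefore above $w$.
\end{proof}

\section{The induction theorem}\label{induction}

We define four $A$-submodules of $\calC(G_\Q)$.
\begin{itemize}
\item $\calU$ is generated by the $J_F^\Q\varphi$ with $\varphi\in\calC(\Gal(L/F))$ and $L/F$ admissible.
\item $\calT$ is the union of the $\calC(\Gal(M/\Q))$ with $M$ totally real.
\item $\calT^{\mathrm{ab}}$ is generated by the $J_F^\Q\varphi$ with $\varphi\in\calC(\Gal(M/F))$, where $M$ is totally real and $M/F$ is abelian.
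\item $\calQ:=\calC(\Gal(\Q(i)/\Q))$.
\end{itemize}
We say that a class function on $G_\Q$ \emph{vanishes at} a place $v$ if its restriction to $G_{\Q_v}$ is zero.

\subsection{Functions which vanish at the ramified places}

\begin{prop}\label{vanishing}
Let $N/\Q$ be a finite Galois extension with $i\in N$. If $\varphi\in\calC(\Gal(N/\Q))$ vanishes at all places in $T:=S\cup\Ram(N)\cup\{\infty\}$, then $\varphi\in\calU$.
\end{prop}

\begin{proof}
We apply Proposition \ref{separation} with $M=\Omega=N$. Let $N'$ be the resulting field and put $\calG:=\Gal(N'/\Q)$. Let $U$ be the set of elements of $\calG$ which fix no place of $N$ above $T$. Then $\varphi$ is supported on $U$, and $h^p\in U$ implies $h\in U$. By Lemma \ref{triangular} it suffices to show that $N'/(N')^{H_g}$ is admissible for all $g\in U$.

Let $1\ne\tau\in Z(g)$. Suppose that $\tau\in D_\frP$ for a place $\frP$ above $T$. Then also $\tau=g\tau g^{-1}\in D_{g\frP}$. By (iii) the element $g$ fixes the place of $N$ below $\frP$, which contradicts $g\in U$. Suppose that $\tau\in I_\frQ$ for a place $\frQ$ above a prime $q\notin T$. In the same way (iv) shows that $g$ fixes a place of $N$ above $q$. By (ii) this prime splits completely in $N$. So $g$ is trivial on $N$, which again contradicts $g\in U$.

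Hence $N'/(N')^{H_g}$ is unramified, and completely split above $T$. As $\infty\in T$ and $i\in N'$, its base field is totally imaginary.
\end{proof}

\subsection{The general case}

Theorem \ref{main2} follows from the next result on setting $X=0$.

\begin{thm}\label{general}
One has $\calC(G_\Q)=\calU+\calT+\calQ$.
\end{thm}

\begin{proof}
Let $\varphi\in\calC(\Gal(N/\Q))$, where we may assume that $i\in N$. After subtracting an element of $\calQ$ we have $\varphi(1)=\varphi(c)=0$. By Lemma \ref{models} there is a totally real Galois extension $M/\Q$ with $M_v=N_v$ for $v\in S\cup\Ram(N)$, whose other ramified primes split completely in $N$. Put $T:=S\cup\Ram(NM)$. Then
\begin{equation}\label{contain}
N_v\subseteq M_v\quad\text{for all }v\in T.
\end{equation}
We apply Proposition \ref{separation} to $M\subseteq NM$ and $T\cup\{\infty\}$. The resulting field $M'$ is totally real by (i).

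Let $h\in\Gal(M'/\Q)$. If $h$ is the restriction of an element $s$ of a decomposition group of $G_\Q$ above $T$, we set $\psi(h):=\varphi(s)$. Otherwise we set $\psi(h):=0$.

We check that $\psi$ is well defined. Let $\frP,\frP'$ be places of the algebraic closure above $T$, and let $s\in D_\frP$ and $s'\in D_{\frP'}$ both restrict to $h$. If $h=1$, then $s$ and $s'$ are trivial on $N$ by (\ref{contain}), and $\varphi(s)=\varphi(s')=0$. If $h\ne1$, then (iii) shows that $\frP'=\gamma\frP$ with $\gamma\in G_M$. The elements $\gamma s\gamma^{-1}$ and $s'$ of $D_{\frP'}$ agree on $M$, hence on $N$ by (\ref{contain}). So $\varphi(s)=\varphi(s')$.

Thus $\psi\in\calT$, and $\varphi-\psi$ vanishes at $T$ and at $\infty$. Let $q\in\Ram(M')\setminus T$. By (ii) it splits completely in $NM$. So $\varphi$ vanishes at $q$, and the decomposition groups above $q$ map into $\Gal(M'/M)$. By (i) the function $\psi$ is zero on this subgroup. Proposition \ref{vanishing}, applied to $NM'$, now gives $\varphi-\psi\in\calU$.
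\end{proof}

\subsection{The case of abelian Sylow subgroups}

\begin{thm}\label{abelian}
Let $N/K$ be a Galois extension of number fields whose decomposition groups have abelian Sylow $p$-subgroups. If $\varphi\in\calC(\Gal(N/K))$ and $\varphi(1)=0$, then $J_K^\Q\varphi\in\calU+\calT^{\mathrm{ab}}+\calQ$.
\end{thm}

\begin{proof}
Let $\theta$ be obtained from $J_K^\Q\varphi$ by subtracting the multiple of $(1-\eta)/2\in\calQ$ for which $\theta(c)=0$. We also have $\theta(1)=0$. Let $n$ be an even multiple of the exponent of $\Gal(N/K)$, and let $\Omega_0$ be the Galois closure of $N(\mu_{2n})$ over $\Q$. Then $\theta$ is a function on $\Gal(\Omega_0/\Q)$. We choose a finite set of primes $T\supseteq S\cup\Ram(\Omega_0)$ such that each conjugacy class of $\Gal(\Omega_0/\Q)$ is the Frobenius class of at least three unramified primes in $T$.

\emph{Step 1: local data.} By a \emph{datum} we mean a tuple $d=(v,k,\lambda,f)$ of the following kind. The prime $v$ lies in $T$, and $k$ is a field with $\Q_v\subseteq k\subseteq(\Omega_0)_v$. The map $\lambda\colon\Gal((\Omega_0)_v/k)\to(\Z/2n)^m$ is a homomorphism with $n\lambda=0$. The function $f\colon(\Z/2n)^m\to A$ satisfies $f(0)=0$.

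We claim that for $v\in T$ the restriction of $\theta$ to $G_{\Q_v}$ is an $A$-linear combination of functions $J_k^{\Q_v}(f\circ\lambda)$. For the multiple of $(1-\eta)/2$ this is clear. For $J_K^\Q\varphi$ we use (\ref{mackey}), and apply Lemma \ref{triangular} to each decomposition group $D$ of $N/K$ with $U=D\setminus\{1\}$. By assumption the groups $H_g$ are abelian, and their exponents divide $n$. The claim follows from the transitivity of $J$.

We thus obtain finitely many data $d$ and coefficients $a_d\in A$ which describe $\theta$ at all primes of $T$.

\emph{Step 2: totally real base fields.} For $v\in T$, Lemma \ref{models} gives a totally real Galois extension $M^{(v)}/\Q$ with completion $(\Omega_0)_v$ at $v$, in which the other primes of $T$ split completely, and whose ramified primes outside $T$ split completely in $\Omega_0$. By the choice of $T$ we have $M^{(v)}\cap\Omega_0=\Q$. Let $\Omega$ be the compositum of $\Omega_0$ and all the $M^{(v)}$. Let $T'$ consist of $T$, of $\Ram(\Omega)$, and, for each $\gamma\in\Gal(\Omega/\Omega_0)$, of two further primes whose Frobenius class in $\Gal(\Omega/\Q)$ contains $\gamma$. All primes in $T'\setminus T$ split completely in $\Omega_0$, so $\theta$ vanishes at them.

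Fix one of our data $d=(v,k,\lambda,f)$. Choosing a place of $M^{(v)}$ above $v$, we identify $\Gal((\Omega_0)_v/k)$ with a subgroup of $\Gal(M^{(v)}/\Q)$. Let $F$ be its fixed field and $w$ the place of $F$ below the chosen one. Then $F_w=k$, and $\lambda$ becomes a homomorphism on $\Gal(M^{(v)}/F)$.

\emph{Step 3: cutting off the other places.} Let $w'\ne w$ be a place of $F$ above $T'$. We claim that there is a homomorphism $\lambda^{w'}\colon G_F\to(\Z/2n)^m$ which agrees with $\lambda$ at $w$, is trivial at $w'$ and at the real places, and outside $T'$ ramifies only above primes which split completely in $\Omega$.

We apply Lemma \ref{approx} to each coordinate, with $\Sigma$ consisting of $w$, $w'$ and the real places. Let $a\in H^1(\Gal(\Omega/F),\mu_{2n})$ be trivial at all places above $T'$ other than $w$ and $w'$. Its restriction to $\Gal(\Omega/\Omega_0F)$ is a homomorphism, and this is zero by the choice of $T'$. Since $\Gal(\Omega_0F/F)=\Gal(\Omega_0/\Q)$, the class $a$ comes from a class
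\[a_0\in H^1(\Gal(\Omega_0/\Q),\mu_{2n})\subseteq\Q^\times/(\Q^\times)^{2n}.\]
The primes in $T\setminus\{v\}$ split completely in $F$. So by the choice of $T$ the class $a_0$ is trivial on every cyclic subgroup of $\Gal(\Omega_0/\Q)$. It is therefore a $2n$-th power in almost all completions of $\Q$. By the Grunwald--Wang theorem \cite[(9.1.11)]{NSW} such a rational number is an $n$-th power. As $n\lambda=0$, the class $a$ is orthogonal to $\lambda$ at $w$. This proves the claim.

For $g\in G_F$ we define
\[\psi_d(g):=\begin{cases}f(\lambda(g))&\text{if }\lambda^{w'}(g)=\lambda(g)\text{ for all }w',\\0&\text{otherwise.}\end{cases}\]
This function factors through a totally real abelian extension of $F$, so $J_F^\Q\psi_d\in\calT^{\mathrm{ab}}$. At $w$ it restricts to $f\circ\lambda$. Since $f(0)=0$, it is zero on every decomposition group on which $\lambda$ or one of the $\lambda^{w'}$ is trivial. This applies to all $w'$, to the real places, and to the places above primes which split completely in $\Omega$.

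\emph{Step 4: conclusion.} Put $\theta':=\theta-\sum_da_dJ_F^\Q\psi_d$, where $F$ depends on $d$. By (\ref{mackey}) the function $\theta'$ vanishes at $T'$, at $\infty$, and at all primes which split completely in $\Omega$. It factors through the Galois closure of the compositum of $\Omega$ and the fields cut out by all the $\lambda^{w'}$. Every prime which ramifies in this field lies in $T'$ or splits completely in $\Omega$. Proposition \ref{vanishing} gives $\theta'\in\calU$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

A \emph{compatible family} $t$ assigns to each Galois extension of number fields $N/K$ with group $G$ an element $t(N/K)\in K_0(\Zp[G],\Cp[G])$, compatibly with restriction to subgroups and passage to quotients. We say that $t$ is \emph{$\mu$-trivial} on $N/K$ if $t(N/K)$ is represented by an element of $\calD(G)$. All its representatives then lie in $\calD(G)$.

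\begin{prop}\label{family}
Let $t$ be a compatible family which is $\mu$-trivial on all admissible extensions, on all trivial extensions $K/K$, and on $\Q(i)/\Q$.
\begin{enumerate}
\item[(a)] Suppose that $t$ is $\mu$-trivial on all abelian extensions $M/F$ with $M$ totally real. Then it is $\mu$-trivial on every Galois extension whose decomposition groups have abelian Sylow $p$-subgroups.
\item[(b)] Suppose that $t$ is $\mu$-trivial on all totally real Galois extensions of $\Q$. Then it is $\mu$-trivial on every Galois extension.
\end{enumerate}
\end{prop}

\begin{proof}
For $\varphi\in\calC(\Gal(L/\Q))$ put $\omega(\varphi):=\omega_x(\varphi)$, where $x$ represents $t(L/\Q)$. By Proposition \ref{criterion} and Lemma \ref{compat} this depends neither on $x$ nor on $L$. We obtain an $A$-linear map $\omega$ on $\calC(G_\Q)$. The same two results show that $t$ is $\mu$-trivial on $N/K$ if and only if
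\[\omega(J_K^\Q\varphi)=0\quad\text{for all }\varphi\in\calC(\Gal(N/K)).\]
So $\omega$ vanishes on $\calU$, on $\calQ$, and on $J_K^\Q1$ for all $K$. In case (a) it also vanishes on $\calT^{\mathrm{ab}}$, and we apply Theorem \ref{abelian} to $\varphi-\varphi(1)$. In case (b) it vanishes on $\calT$, and we apply Theorem \ref{general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We fix $j$ and let $x_{N/K}$ be a representative of $j_*T\Omega(N/K)$. Let $t(N/K)$ be the class of the homomorphism
\[R(\Gal(N/K))\longrightarrow\C_p^\times,\qquad\chi\mapsto x_{N(i)/K}(\chi\eta).\]
It does not depend on the representative, because $g\mapsto\eta(g)\,g|_N$ defines a homomorphism of $\Zp$-group rings. By (K1) and the formula $\Ind(\chi\eta)=\Ind(\chi)\eta$, the family $t$ is compatible. If $i\in N$, then $t$ is $\mu$-trivial on $N/K$ if and only if $x_{N/K}\in\calD(\Gal(N/K))$. In particular, $t$ is $\mu$-trivial on admissible extensions.

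By (K1) and (K2) the values of $x_{K(i)/K}$ at the trivial character and at the regular character lie in $\Z_p^\times$. Hence so does its value at $\eta$. Therefore $t$ is $\mu$-trivial on $K/K$. It is also $\mu$-trivial on $\Q(i)/\Q$, because for a group $C$ of order $2$ one has $\Det(\Zp[C]^\times)=\Z_p^\times\times\Z_p^\times$ for every $p$.

For totally real $M/F$, the $\mu$-triviality of $t$ for all $j$ is the minus part of $\Cmu(M(i)/F)$. For abelian $M/F$ it holds by (K3). If the decomposition groups of $N/K$ have abelian Sylow $p$-subgroups, so do those of $N(i)/K$. Proposition \ref{family}(a) gives $\Cmu(N(i)/K)$, and passage to the quotient gives $\Cmu(N/K)$. This proves (a). The ``if'' part of (b) follows in the same way from Proposition \ref{family}(b), and the ``only if'' part is clear.
\end{proof}

\begin{proof}[Proof of the Corollary]
By (K4) the component of $T\Omega(N/K)$ at $p$ is represented by a $G_\Qp$-equivariant homomorphism $x$. By Theorem \ref{main} we have $x=\Det(u)z$ with $u\in W[G]^\times$ and $z\in\Hom(R(G),\mu)$. Both $x$ and $\Det(u)$ are equivariant for the inertia group of $\Qp$. So $z(\chi)\in\Q_p^{\mathrm{nr}}(\chi)$ for all $\chi$, and the $p$-part of the order $m$ of $z$ satisfies the stated bound. Now $x^m=\Det(u^m)$ lies in $\Det(\Zp[G]^\times)$ by the fixed point theorem.
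\end{proof}

For a multiquadratic extension, (K1) and (K2) show that $T\Omega(N/K)$ is rational and is represented at each prime $p$ by a $\Z_p^\times$-valued homomorphism. Its odd components thus vanish, and its component at $2$ has $2$-power order. This gives the example in the introduction.

\begin{remark}
Proposition \ref{family} uses nothing but functoriality. It therefore also applies to the Galois base changes of any motive over $\Q$ for which the elements $T\Omega$ of \cite{BF} are defined.
\end{remark}

\appendix
\section{The role of the roots of unity}

Let $R(G_\Q)$ be the ring of virtual complex Artin characters of $G_\Q$. Let $\Q^{\mathrm{cm}}$ be the compositum of all CM-fields, and let $\zeta\in\C$ be a primitive fifth root of unity.

\begin{prop}\label{sharp}
There is a homomorphism $f\colon R(G_\Q)\to\F_5$ with $f(\bar\rho)=-f(\rho)$ such that:
\begin{enumerate}
\item[(a)] $f(\rho)=0$ if $\rho$ factors through $\Gal(\Q^{\mathrm{cm}}/\Q)$;
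\item[(b)] $f(\Ind\chi)=0$ for every character $\chi$ of an unramified Galois extension $L/F$;
\item[(c)] $f(\Ind\chi^2)\ne2f(\Ind\chi)$ for some character $\chi$ of order $5$ of $K=\Q(\sqrt[3]2)$.
\end{enumerate}
\end{prop}

Suppose that we multiply the leading term of each Artin $L$-function $L(\rho,s)$ by $\zeta^{f(\rho)}$. This preserves the Artin formalism. It does not change $T\Omega$ for any unramified extension or any CM-extension. But by (c) the old and the new leading terms cannot both satisfy Stark's conjecture. So the exact ETNC is not a formal consequence of these cases.

\begin{proof}
Put $Z:=G_{\Q^{\mathrm{cm}}}$ and let $\tilde K$ be the Galois closure of $K$. Choose a prime $q\equiv1\pmod5$ which splits completely in $\tilde K$. Let $a$ generate a Sylow pro-$5$ subgroup of an inertia group of $G_\Q$ above $q$, and let $w$ be the corresponding place of $K$. Since $K\not\subseteq\Q^{\mathrm{cm}}$, there is a $z\in Z\setminus G_K$. Then $b:=zaz^{-1}$ is an inertia element above a place $w'\ne w$ of $K$, and $a^{-1}b\in Z_1:=Z\cap G_{\tilde K}$. We apply the Sylow theorems in $\overline{\langle a\rangle}Z_1$. After conjugating $b$ by an element of $Z_1$, which preserves these properties, we may assume that $a$ and $b$ lie in one Sylow pro-$5$ subgroup $P$ of $G_\Q$. Note that $P\subseteq G_{\tilde K}$.

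For $\lambda\in\Hom(P,\F_5)$ let $m_\rho(\lambda)$ be the multiplicity of $\zeta^\lambda$ in $\rho|_P$. We define
\[r(\lambda):=\lambda(a)^2\big(\lambda(a)-\lambda(b)\big),\qquad f(\rho):=\sum_\lambda m_\rho(\lambda)\,r(\lambda).\]
Since $r$ is odd, $f(\bar\rho)=-f(\rho)$. Since $a^{-1}b\in Z$, we get (a).

In (b), Mackey's formula writes $(\Ind\chi)|_P$ as a sum of characters $\Ind_{P'}^P\chi'$. If $P'=P$, the inertia element $a$ lies in the kernel of $\chi'$, and the summand contributes $0$. Otherwise there is a non-zero $\lambda_0\in\Hom(P,\F_5)$ which is trivial on $P'$. The multiplicities in the summand are invariant under $\lambda\mapsto\lambda+\lambda_0$. As $r$ has degree less than $4$, we have $\sum_{s\in\F_5}r(\lambda+s\lambda_0)=0$. So the summand again contributes $0$.

For (c) choose, by the Grunwald--Wang theorem, a character $\lambda\colon G_K\to\F_5$ which is ramified at $w$ and at no other place above $q$. Put $\chi:=\zeta^\lambda$. Then $(\Ind\chi^s)|_P$ is the sum of the three conjugates of $\chi^s$, and only $\chi^s$ itself can be non-trivial on $a$. Moreover $\lambda(b)=0$. Hence $f(\Ind\chi^s)=s^3\lambda(a)^3$ with $\lambda(a)\ne0$, and $2^3\ne2$ in $\F_5$.
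\end{proof}

\begin{thebibliography}{BBDS}

\bibitem[BlBu]{BlBu} W.~Bley, D.~Burns, \emph{Equivariant epsilon constants, discriminants and \'etale cohomology}, Proc. London Math. Soc. 87 (2003).

\bibitem[BC]{BC} W.~Bley, A.~Cobbe, \emph{The equivariant local $\varepsilon$-constant conjecture for unramified twists of $\Z_p(1)$}, arXiv:1602.07858.

\bibitem[Br]{Br} M.~Breuning, \emph{Equivariant local epsilon constants and \'etale cohomology}, J. London Math. Soc. 70 (2004).

\bibitem[BBDS]{BBDS} D.~Bullach, D.~Burns, A.~Daoud, S.~Seo, \emph{Dirichlet $L$-series at $s=0$ and the scarcity of Euler systems}, preprint (2021).

\bibitem[Bu]{Bu} D.~Burns, \emph{Equivariant Tamagawa numbers and Galois module theory I}, Compositio Math. 129 (2001).

\bibitem[BF]{BF} D.~Burns, M.~Flach, \emph{Tamagawa numbers for motives with (non-commutative) coefficients}, Doc. Math. 6 (2001).

\bibitem[BG]{BG} D.~Burns, C.~Greither, \emph{On the equivariant Tamagawa number conjecture for Tate motives}, Invent. Math. 153 (2003).

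\bibitem[DKS]{DKS} S.~Dasgupta, M.~Kakde, J.~Silliman, \emph{On the minus part of the equivariant Tamagawa number conjecture for an abelian CM extension of a totally real field}, arXiv:2312.09849.

\bibitem[Fl]{Fl} M.~Flach, \emph{On the cyclotomic main conjecture for the prime $2$}, J. Reine Angew. Math. 661 (2011).

\bibitem[IV]{IV} D.~Izychev, O.~Venjakob, \emph{Galois invariants of $K_1$-groups of Iwasawa algebras}, in: New trends in noncommutative algebra, Contemp. Math. 562 (2012).

\bibitem[JN]{JN} H.~Johnston, A.~Nickel, \emph{On the $p$-adic Stark conjecture at $s=1$ and applications}, arXiv:1703.06803.

\bibitem[Ka]{Ka} M.~Kakde, \emph{The main conjecture of Iwasawa theory for totally real fields}, Invent. Math. 193 (2013).

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ni]{Ni} A.~Nickel, \emph{The strong Stark conjecture for totally odd characters}, arXiv:2106.05619.

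\bibitem[Ol]{Ol} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. 132, Cambridge Univ. Press, 1988.

\bibitem[RW]{RW} J.~Ritter, A.~Weiss, \emph{On the ``main conjecture'' of equivariant Iwasawa theory}, J. Amer. Math. Soc. 24 (2011).

\end{thebibliography}

\end{document}
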